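\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{othertheorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\len}{\mathrm{length}}

\begin{document}

\title[Divergence of quasi-Fuchsian groups]{A short proof of Ohshika's divergence theorem for quasi-Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohshika proved that a sequence of quasi-Fuchsian groups diverges if the Thurston limits of its two conformal structures at infinity have components, other than closed curves, whose minimal supporting surfaces have a boundary curve in common.
We give a short proof of this theorem, and of the description of the upper and lower ending laminations of an algebraic limit on which it rests.
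We use no model manifolds, hierarchies or curve complexes.
The side on which an end lies is detected by the degree of a homotopy, and this degree is computed by comparing the area of an annulus with an intersection number.
\end{abstract}

\maketitle

\section{Introduction}
A quasi-Fuchsian group $qf(m,n)$ is determined by its lower and upper conformal structures at infinity, $m$ and $n$.
Given a sequence $\{qf(m_i,n_i)\}$, one would like to tell from the limits of $\{m_i\}$ and $\{n_i\}$ in the Thurston compactification whether the groups converge, and to what.
By Thurston's double limit theorem \cite{Th2}, a subsequence converges if the two limit laminations bind the surface.
In the opposite direction, Ohshika showed in \cite{Oh1} that the sequence diverges if they are maximal and connected and have the same support.
In \cite{Oh2} he obtained a divergence theorem for laminations which need not fill the surface: it is enough that they have components, other than closed curves, whose minimal supporting surfaces have a common boundary curve.
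The purpose of this paper is to give a short proof of that theorem (Theorem \ref{main} below).

If the sequence converges, then the continuity of the length function shows that such components are ending laminations of the limit.
The difficulty is to prove that a lamination coming from the upper conformal structures belongs to an \emph{upper} end (Theorem \ref{Thurston limits}).
When the lamination fills the whole surface, this can be done by Thurston's interpolation of pleated surfaces; see \cite{Oh1} and Brock--Bromberg \cite[Theorem 8.1]{BB}.
For the general case, Ohshika \cite{Oh2} analysed geometric limits of the model manifolds of Minsky \cite{Mi2} and Brock--Canary--Minsky \cite{BCM}.
Brock--Bromberg--Canary--Minsky \cite[Theorem 1.1]{BBCM} gave another proof, in terms of subsurface projections, and Brock--Bromberg--Canary--Lecuire \cite{BBCL} went on to a complete criterion for convergence.
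These works also depend on hierarchies and on the bi-Lipschitz model theorem.

Our argument is as follows.
Fix a closed geodesic $\beta^*$ of bounded length in a quasi-Fuchsian manifold.
A surface which misses $\beta^*$ has an integer \emph{height}, defined as a degree, equal to $0$ for a surface near the lower end and to $1$ for one near the upper end.
If a short pants decomposition of the upper conformal structure crosses $\beta$ much more often than it crosses a second curve $c$, then an area estimate shows that the pleated surfaces realising $c$ have height $1$, provided that they stay away from $\beta^*$ (Proposition \ref{comparison}).
The same holds at the lower end, with height $0$.
We take $\beta^*$ far out in a degenerate end of the limit, and apply this with $c^*$ either much nearer to the compact core or much farther from it.
The two positions give heights which differ by one, with a sign recording whether the end is upper or lower, and the theorem follows.

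Several ideas in this argument are borrowed.
The area estimate is a variant of Bonahon's intersection lemma \cite[Proposition 3.4]{Bo}.
The use of the covering theorem to control pleated surfaces passing deep inside an end goes back to Thurston \cite{Th1}, and is worked out in \cite{Oh1}.
Pleated surfaces obtained by spinning a curve of bounded length around another curve were used by Minsky \cite{Mi1}.
A relation between topological order and end invariants, similar in spirit to Proposition \ref{comparison}, is derived from the model theorem in \cite[Theorem 1.3]{BBCM}.

The results which we quote for Theorems \ref{Thurston limits} and \ref{main} are stated in \S\ref{prelim}.
The substantial ones are the Thurston--Bonahon description of ends, the covering theorem and the continuity of length, all of which are also used in \cite{Oh2}.
The proof itself occupies \S\S\ref{heights}--\ref{proofs}.
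In \S\ref{supplement}, which is not needed for these two theorems, we prove their counterparts for Hausdorff limits of pants decompositions.

\section{Preliminaries}
\label{prelim}
\subsection{Generalities}
\label{generalities}
Throughout, $S$ is an oriented hyperbolic surface of finite area, possibly with punctures.
A \emph{curve} is an essential non-peripheral simple closed curve, usually identified with its geodesic representative, and $\iota$ denotes the geometric intersection number.
We write $AH(S)$ for the space of conjugacy classes of faithful discrete representations $\rho:\pi_1(S)\to\mathrm{PSL}_2\mathbb C$ which are parabolic at the punctures.
Maps from $S$ to $M=\HH^3/\rho(\pi_1(S))$, pleated surfaces included, are always assumed to induce the marking $\rho$.
The closed geodesic of $M$ homotopic to a curve $c$ is denoted by $c^*$, and its length by $\len_M(c)$.

By the collar lemma, for each $l$ there is $C(l)$ such that, for every hyperbolic structure $\sigma$ on $S$, curve $\delta$ and measured lamination $\mu$,
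\begin{equation}
\label{collar}
\len_\sigma(\delta)\le l \quad\Longrightarrow\quad \iota(\delta,\mu)\le C(l)\,\len_\sigma(\mu).
\end{equation}
We fix three constants depending only on the topology of $S$.
\begin{itemize}
\item The Bers constant $L$ bounds the total length of a shortest pants decomposition of any hyperbolic structure on $S$.
\item The constant $\epsilon>0$ is smaller than the Margulis constant, and so small that two elements of a torsion-free Kleinian group commute if they move some point by at most $\epsilon$ and $L+3$ respectively (see \cite{BM}).
We call a point \emph{thin} if an essential loop of length less than $\epsilon$ passes through it, and \emph{thick} otherwise.
\item The constant $R\ge L+1$ has the following property.
If $y$ is a thick point of $(S,\sigma)$ lying in a pair of pants $Q$ of a shortest pants decomposition, then $\pi_1(Q,y)$ is generated by three loops of length at most $R$, freely homotopic to the three boundary curves or punctures of $Q$.
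It exists because the thick part of $Q$ has bounded diameter.
\end{itemize}
For a curve $\beta$ with $0<\len_M(\beta)\le L+1$, let $V(\beta)$ be the closed $1$-neighbourhood of $\beta^*$.
By the choice of $\epsilon$, the only component of the thin part which $V(\beta)$ can meet is the tube around $\beta^*$.
Let $Z(\beta)$ be the union of $V(\beta)$ and the closure of this tube, if there is one.

Suppose that $M$ is the quotient of $\HH^3$ by $qf(m,n)$.
Then every geodesic lamination is realised by a pleated surface in $M$ \cite{Th1,CEG}.
The nearest point retractions give homeomorphisms $g^-$ and $g^+$ from $(S,m)$ and $(S,n)$ to the lower and upper boundary components of the $2$-neighbourhood of the convex core.
They are $C_0$-Lipschitz for a universal constant $C_0$ \cite{EM}.

\subsection{Laminations}
\label{laminations}
Let $\lambda$ be a compact minimal geodesic lamination which is not a closed curve, and $\Sigma$ its minimal supporting surface, taken with geodesic boundary.
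Punctures of $S$ are not counted as boundary curves, and a \emph{curve in $\Sigma$} is understood to be non-peripheral in $\Sigma$.
Every half-leaf of $\lambda$ is dense in $\lambda$, and no leaf is isolated.
The components of $\Sigma\setminus\lambda$ are ideal polygons, once-punctured ideal polygons and crowns.
Hence every curve in $\Sigma$ crosses $\lambda$, and more generally we have the following.
\begin{itemize}
\item[(L1)] A leaf of a compact lamination which meets the interior of $\Sigma$ either crosses $\lambda$ inside $\Sigma$ or contains $\lambda$ in its closure.
\end{itemize}
For curves $c_j$ in $\Sigma$, we write $c_j\to\lambda$ if all their projective accumulation points have support $\lambda$.
In this case every Hausdorff limit of the $c_j$ contains $\lambda$, and for each curve $\delta$ in $\Sigma$ the number $\iota(c_j,\delta)$ is comparable to $\len_S(c_j)$, which tends to $\infty$.

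We need one property of the Thurston compactification \cite[Theorem 2.2]{Th2}.
\begin{itemize}
\item[(L2)] If hyperbolic structures $n_i$ converge to $[\mu]$, then there are measured laminations $\mu_i\to\mu$ with $\len_{n_i}(\mu_i)\to0$.
\end{itemize}

\subsection{Ends}
\label{ends}
Let $N$ be the quotient manifold of $\rho\in AH(S)$, and $N_0$ the complement of sufficiently small cusp neighbourhoods.
We take these to lie at distance more than $R+3$ from the thick part.
Let $S_0$ be the compact surface obtained by truncating the cusps of $S$.
The following description is due to Thurston \cite{Th1} and Bonahon \cite{Bo}.

The manifold $N_0$ has a compact core $S_0\times[0,1]$, compatible with the marking and the orientation, which meets each component of $\partial N_0$ in one annulus.
Apart from $\partial S_0\times[0,1]$, these annuli lie in $S_0\times\{0\}$ or $S_0\times\{1\}$, and their core curves are the \emph{lower} and \emph{upper parabolic curves}.
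No curve is both, since distinct cusps do not contain homotopic essential loops.
The rest of the boundary of the core consists of subsurfaces $\Sigma$, each of which cuts off a neighbourhood $E=\Sigma\times[0,\infty)$ of an end $e$, called \emph{lower} or \emph{upper} in the same way.
Unless $e$ is geometrically finite, it has an \emph{ending lamination} $\lambda$, which is minimal, is not a closed curve, and has minimal supporting surface $\Sigma$.
\begin{itemize}
\item[(E1)] For curves $c_j$ in $\Sigma$, if $c_j\to\lambda$ then the $c_j^*$ tend to $e$.
If the $c_j$ have representatives of bounded length which tend to $e$, then $c_j\to\lambda$.
There are curves $\beta_k\to\lambda$ in $\Sigma$ with $0<\len_N(\beta_k)\le L$.
\item[(E2)] (Brock \cite{Br1}.) The length of weighted curves extends to a continuous function on $AH(S)\times\mathcal{ML}(S)$.
It vanishes at $(\rho,\mu)$ exactly when no component of $\mu$ is realised by a pleated surface in $N$.
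A minimal lamination other than a closed curve is unrealisable exactly when it is an ending lamination.
\end{itemize}

\subsection{Algebraic and geometric limits}
\label{limits}
Suppose that representations $\rho_i$ in $AH(S)$, with quotients $M_i$, converge to $\rho$.
After passing to a subsequence, the $M_i$ converge geometrically to a manifold $\hat N$, and there is a covering $p:N\to\hat N$.
We use the covering theorem of Thurston \cite{Th1} and Canary \cite{Ca} in the following form (see \cite[Proposition 2.6]{Oh1}).
\begin{itemize}
\item[(C)] Every geometrically infinite end of $N_0$ has a neighbourhood on which $p$ is a proper embedding.
\end{itemize}
By enlarging the core, we may assume that this neighbourhood is $E$.

Any compact subset of $\hat N$ embeds in $M_i$ for large $i$, by orientation-preserving maps which become arbitrarily close to isometries \cite{CEG}.
We denote by $\phi_i$ the composition of $p$ with these embeddings.
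It is defined on any given compact subset of $N$ for large $i$, and respects the markings.

\section{The main results}
\label{results}
Theorems \ref{Thurston limits}--\ref{Hausdorff divergence} are due to Ohshika, and are numbered as in \cite{Oh2}.
In all of them $m_i$ is the lower and $n_i$ the upper conformal structure, and $P_i^-$ and $P_i^+$ denote shortest pants decompositions of $(S,m_i)$ and $(S,n_i)$.

\subsection{Ending laminations of limit groups}
\begin{theorem}
\label{Thurston limits}
Suppose that $\{qf(m_i,n_i)\}$ converges to $\rho$ in $AH(S)$.
If $\{n_i\}$ converges to $[\mu^+]$ in the Thurston compactification, then each component of the support of $\mu^+$ other than a closed curve is the ending lamination of an upper end of $\rho$.
The same holds for a limit $[\mu^-]$ of $\{m_i\}$ and the lower ends.
\end{theorem}

\begin{theorem}
\label{Hausdorff limits}
Suppose that $\{qf(m_i,n_i)\}$ converges to $\rho$ in $AH(S)$, and that $P_i^\pm$ converge to $\nu^\pm$ in the Hausdorff topology.
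Then the minimal components of $\nu^+$ other than closed curves are exactly the ending laminations of the upper ends of $\rho$.
The same holds for $\nu^-$ and the lower ends.
\end{theorem}

Theorem 2 of \cite{Oh2} contains further assertions about parabolic curves.
We neither need nor reprove them, and one of them does not hold as stated; see \S\ref{parabolic}.

\subsection{Divergence}
A sequence is said to \emph{diverge} if it has no convergent subsequence.

\begin{theorem}
\label{main}
Suppose that $\{m_i\}$ and $\{n_i\}$ converge to $[\mu^-]$ and $[\mu^+]$ in the Thurston compactification.
Suppose that $\mu^-$ and $\mu^+$ have components, neither of them a weighted closed curve, whose minimal supporting surfaces have a boundary curve in common up to isotopy.
Then $\{qf(m_i,n_i)\}$ diverges in $AH(S)$.
\end{theorem}

\begin{theorem}
\label{Hausdorff divergence}
Suppose that $P_i^\pm$ converge to $\nu^\pm$ in the Hausdorff topology.
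Suppose that $\nu^-$ and $\nu^+$ have minimal components, neither of them a closed curve, whose minimal supporting surfaces have a boundary curve in common up to isotopy.
Then $\{qf(m_i,n_i)\}$ diverges in $AH(S)$.
\end{theorem}

\section{Heights in a quasi-Fuchsian manifold}
\label{heights}
In this section we fix a quasi-Fuchsian manifold $M=\HH^3/qf(m,n)$ and a curve $\beta$ with $\len_M(\beta)\le L+1$, and set $V=V(\beta)$.
We identify $\pi_1(S)$ with its image in $\mathrm{PSL}_2\mathbb C$.

\subsection{Degree and area}
Call a locally Lipschitz map $f:S\to M$ \emph{admissible} if the injectivity radius at $f(x)$ tends to $0$ as $x$ tends to a puncture, and call a homotopy admissible if this holds uniformly in the parameter.
Pleated surfaces and the maps $g^\pm$ are admissible.
Any two admissible maps are joined by an admissible homotopy, namely the straight-line homotopy between their equivariant lifts.

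An admissible homotopy $S\times[0,1]\to M$ is proper.
Hence, if the maps at its two ends miss the connected set $V$, it has a degree over $V$.
This degree depends only on those two maps: two such homotopies fit together to form a proper map $S\times S^1\to M$, which is not surjective and so has degree $0$.

\begin{definition}
The \emph{height} $w(f)$ of an admissible map $f$ missing $V$ is the degree over $V$ of an admissible homotopy from $g^-$ to $f$.
\end{definition}

Thus a homotopy from $f_0$ to $f_1$ has degree $w(f_1)-w(f_0)$.
Since $V$ lies between the images of $g^-$ and $g^+$, we have $w(g^-)=0$ and $w(g^+)=1$.
We do not assume that heights take only these two values.

Let $\alpha$ be a curve, represented by $a\in\pi_1(S)$.
Let $\alpha_0,\alpha_1$ be loops on $S$ homotopic to $\alpha$, with $a$-invariant lifts $\tilde\alpha_0,\tilde\alpha_1$.
By an \emph{annulus joining} $f_0(\alpha_0)$ to $f_1(\alpha_1)$ we mean the quotient of an $a$-equivariant Lipschitz homotopy $A:\RR\times[0,1]\to\HH^3$ from $\tilde f_0(\tilde\alpha_0)$ to $\tilde f_1(\tilde\alpha_1)$.

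\begin{lemma}
\label{area}
There is a constant $C_1$, depending only on $S$, with the following property.
If $f_0,f_1$ are admissible maps missing $V$ and $w(f_0)\ne w(f_1)$, then every annulus joining $f_0(\alpha_0)$ to $f_1(\alpha_1)$ has area at least $\iota(\alpha,\beta)/C_1$.
\end{lemma}

\begin{proof}
Set $d=w(f_1)-w(f_0)$.
Let $b\in\pi_1(S)$ be an element representing $\beta$ whose axis in $\HH^2$ crosses that of $a$, and let $B$ be its axis in $\HH^3$.
The strip $A$ stays within bounded distance of the axis of $a$, which has no endpoint in common with $B$, and the boundary of $A$ misses the $1$-neighbourhood of $B$.
Hence the algebraic intersection number $A\cdot B$ is defined.
Straight-line homotopies show that it depends only on the boundary of $A$.

We claim that $A\cdot B=\pm d$.
Lift the straight-line homotopy from $f_0$ to $f_1$ to a map
\[
H:(\HH^2/\langle b\rangle)\times[0,1]\longrightarrow\HH^3/\langle b\rangle .
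\]
This is a proper map and a homotopy equivalence of solid tori, and it has degree $d$ near the core geodesic.
After a small perturbation, the preimage of the core is a closed oriented $1$-manifold $Y$ which is mapped to the core with degree $d$.
Therefore $Y$ represents $d$ times a generator of the first homology.
A strip from $\tilde\alpha_0\times\{0\}$ to $\tilde\alpha_1\times\{1\}$ cuts across the first solid torus as a meridian, and so has intersection number $\pm d$ with $Y$.
Taking $A$ to be the image of such a strip, we get the claim.

The quotient of $\HH^3$ by the pure translations along $B$ is a hyperbolic plane.
The quotient map is $1$-Lipschitz, and the $1$-neighbourhood of $B$ is the preimage of a disc of radius $1$.
By the claim, $A$ covers this disc with degree $\pm d\neq0$.
Hence the part of $A$ within distance $1$ of $B$ has area greater than $1$.

The axes $B$ under consideration form $\iota(\alpha,\beta)$ free orbits under $\langle a\rangle$.
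Summing over the orbits, we get the lemma with $C_1$ any upper bound for the number of these axes passing within distance $1$ of a point $x\in\HH^3$.
Each such axis gives an element moving $x$ by at most $L+3$.
If there are two axes, no non-trivial element commutes with both of the corresponding elements, so $x$ is thick by the choice of $\epsilon$.
Comparing volumes of balls then bounds the number of elements in terms of $L$ and $\epsilon$.
\end{proof}

\subsection{Heights of curves}
We say that a curve $c$ \emph{avoids} $\beta$ in $M$ if $\iota(c,\beta)>0$ and no pleated surface realising $c$ meets $V$.
If two admissible maps both send $c$ to $c^*$, the two images are joined by an annulus of area $0$.
Hence, by Lemma \ref{area}, when $c$ avoids $\beta$ all the admissible maps which miss $V$ and send $c$ to $c^*$ have the same height.
We denote it by $w(c)$.

Let $P^-$ and $P^+$ be shortest pants decompositions of $(S,m)$ and $(S,n)$.

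\begin{proposition}
\label{comparison}
There is a constant $K$, depending only on $S$, such that the following hold for every curve $c$ which avoids $\beta$.
\begin{enumerate}
\item If $0<K\iota(P^+,c)<\iota(P^+,\beta)$, then $w(c)=1$.
\item If $0<K\iota(P^-,c)<\iota(P^-,\beta)$, then $w(c)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1); for (2), replace $P^+$ and $g^+$ by $P^-$ and $g^-$.
Spin $P^+$ around $c$, that is, take the Hausdorff limit of its images under the positive powers of the Dehn twist around $c$.
The resulting lamination consists of $c$, the components of $P^+$ disjoint from $c$, and leaves spiralling to $c$ at both ends, which come from the arcs of $P^+\setminus c$.
Let $h$ be a pleated surface realising it.
Then $h$ misses $V$ and $w(h)=w(c)$.

Let $\alpha$ be a component of $P^+$ and set $q=\iota(\alpha,c)$.
If $q>0$, then $\alpha$ is homotopic to a loop $\alpha_0$ consisting of $q$ segments of spiralling leaves, $q$ segments running along $c$, and $2q$ jumps between them, which we can make as short as we like.
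If $q=0$, let $\alpha_0$ be the closed leaf $\alpha$.
In either case $h(\alpha_0)$ consists of at most $2q+1$ geodesic segments and further arcs of total length at most $1$.
Let $\alpha_1$ be the geodesic representative of $\alpha$ in $(S,n)$, so that $g^+(\alpha_1)$ has length at most $C_0L$.

In $\HH^3$, take one period of the lift of $h(\alpha_0)$ and one of the lift of $g^+(\alpha_1)$, and join their corresponding endpoints by two geodesic segments.
Cone the resulting loop from one of its points.
The translates of this disc under $\langle a\rangle$ give an annulus joining $h(\alpha_0)$ to $g^+(\alpha_1)$.
The cone over a geodesic segment has area less than $\pi$, and the cone over any arc has area at most the length of the arc.
Hence the annulus has area at most $\pi(2q+3)+1+C_0L$.

If $w(c)\neq1=w(g^+)$, then Lemma \ref{area} gives
\[
\iota(\alpha,\beta)\le C_1\bigl(2\pi\,\iota(\alpha,c)+3\pi+1+C_0L\bigr).
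\]
Summing over $\alpha$ and using $\iota(P^+,c)\ge1$, we get $\iota(P^+,\beta)\le K\iota(P^+,c)$, with $K$ depending only on $S$.
\end{proof}

\section{Ending laminations and limits of pants decompositions}
\label{sides}
In this section we shall prove the following theorem.

\begin{othertheorem}
\label{side theorem}
Suppose that $\{qf(m_i,n_i)\}$ converges to $\rho$, and that $P_i^\pm$ converge to $\nu^\pm$ in the Hausdorff topology.
Then the ending lamination of an upper end of $\rho$ is contained in $\nu^+$ and not in $\nu^-$, and that of a lower end is contained in $\nu^-$ and not in $\nu^+$.
\end{othertheorem}

We write $i\gg j$ to mean that $i$ exceeds a bound depending on $j$ and on all earlier choices.

\subsection{Intersection numbers}
The first lemma concerns only the surface $S$.
It supplies the inequalities required in Proposition \ref{comparison}.

\begin{lemma}
\label{counting}
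Let pants decompositions $P_i$ converge to $\nu$ in the Hausdorff topology, and let $\lambda$ and $\Sigma$ be as in \S\ref{laminations}.
\begin{enumerate}
\item Suppose that $\lambda\subset\nu$.
There are curves $c_j\to\lambda$ in $\Sigma$ such that, for every curve $\beta$ in $\Sigma$ and every $K>0$, we have
$0<K\iota(P_i,c_j)<\iota(P_i,\beta)$ for large $j$ and $i\gg j$.
\item Suppose that $\lambda\not\subset\nu$.
Let $c_0$ be a curve in $\Sigma$ which is not a leaf of $\nu$, and let $\beta_k\to\lambda$.
For every $K>0$, we have
$0<K\iota(P_i,c_0)<\iota(P_i,\beta_k)$ for large $k$ and $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We obtain the $c_j$ by the usual method of closing up a leaf.
Let $x_0$ lie on a non-boundary leaf of $\lambda$, and let $J_j$ be a geodesic arc of length $1/j$ issuing from $x_0$ perpendicularly to this leaf.
Follow the leaf from $x_0$ until it first returns to $J_j$, at $x_1$, and then until it next meets the subarc $[x_0,x_1]$, at $x_2$.
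At two of the points $x_0,x_1,x_2$ the leaf passes $J_j$ in the same direction.
The leaf segment $s_j$ and the subarc of $J_j$ between these two points form a simple loop.
As $j\to\infty$, the length of $s_j$ tends to $\infty$ and the distance between its initial and terminal tangent vectors tends to $0$.
Hence the loop is homotopic to a simple closed geodesic $c_j$ which follows $s_j$ more and more closely.
For large $j$ this is a curve in $\Sigma$, and $c_j\to\lambda$.

Let $J_j'$ be the geodesic arc of length $3/j$ centred at $x_0$ and containing $J_j$.
For $i\gg j$, there is a segment of $P_i$ close to $s_j$ with its endpoints on $J_j'$.
Pushing it slightly off $P_i$ and closing it up along $J_j'$, we get a loop homotopic to $c_j$.
Since moreover $c_j$ crosses $\lambda\subset\nu$, we have
\[
0<\iota(P_i,c_j)\le\#(P_i\cap J_j').
\]
Choose $T$ so that the leaf segment of length $T$ issuing from $x_0$ crosses $\beta$ more than $K$ times in its interior.
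For large $j$ and $i\gg j$, the segments of $P_i$ of length $2T$ issuing in the same direction from the points of $P_i\cap J_j'$ are close to the leaf.
Since the leaf is not closed, they do not return to $J_j'$.
Their first halves are therefore disjoint, and each crosses $\beta$ more than $K$ times.
Thus $\iota(P_i,\beta)>K\,\#(P_i\cap J_j')$.

(2) For large $i$, the curve $c_0$ is not a component of the pants decomposition $P_i$, so $\iota(P_i,c_0)>0$.
By (L1), every leaf of $\nu$ meeting $c_0$ crosses $\lambda$.
By compactness, there is $T$ such that every leaf segment of $\nu$ of length $2T$ centred on $c_0$ crosses $\lambda$ in its interior.
It then does so infinitely many times, since $\lambda$ has no isolated leaves.

Consider the segments of $P_i$ of length $2T$ centred at the points of $P_i\cap c_0$.
Any limit of such segments as $i\to\infty$ is a segment of $\nu$ as above, and any Hausdorff limit of the $\beta_k$ contains $\lambda$.
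Hence the least number of times that one of these segments crosses $\beta_k$ tends to $\infty$ as $i,k\to\infty$.
The segments cover each point of $P_i$ boundedly many times, because a geodesic segment of length $2T$ crosses $c_0$ boundedly many times.
Therefore $\iota(P_i,\beta_k)/\iota(P_i,c_0)\to\infty$.
\end{proof}

\subsection{Heights in a degenerate end}
Suppose now that $\rho_i=qf(m_i,n_i)$ converges to $\rho$.
We pass to a subsequence and use the notation of \S\S\ref{ends}--\ref{limits}.
Let $e$ be an upper end of $N_0$ with ending lamination $\lambda$ and neighbourhood $E=\Sigma\times[0,\infty)$.
Take $\beta_k\to\lambda$ as in (E1), and fix a curve $c_0$ in $\Sigma$ which is not parabolic in $N$.

\begin{lemma}
\label{jump}
The following holds for every sufficiently large $k$.
If $c_j\to\lambda$ in $\Sigma$, then for $i\gg j\gg k$ both $c_0$ and $c_j$ avoid $\beta_k$ in $M_i$, and their heights with respect to $\beta_k$ satisfy
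\[
w(c_j)=w(c_0)+1 .
\]
\end{lemma}

\begin{proof}
Let $W_k$ be the closed $(R+2)$-neighbourhood of $Z(\beta_k)$ in $N$.
It is a compact connected subset of the interior of $N_0$.
Since the $\beta_k^*$ tend to $e$ and a compact set meets only finitely many tubes, the $W_k$ tend to $e$.
We take $k$ so large that $W_k$ lies in the interior of $E$.
Write $V_i$ and $Z_i$ for the sets $V(\beta_k)$ and $Z(\beta_k)$ in $M_i$.
They converge to the images under $p$ of the corresponding sets in $N$.
Hence by (C), for $i\gg k$, the map $\phi_i$ embeds $W_k$, and $\phi_i(W_k)$ contains the $R$-neighbourhood of $Z_i$.

\emph{Avoidance.}
Let $D_k$ be the set of curves in $\Sigma$ having a representative of length at most $2R$ in $W_k$.
It is finite and contains $\beta_k$.
We claim that for $i\gg k$, if a pleated surface $h:(S,\sigma)\to M_i$ meets $V_i$, then some $\delta\in D_k$ has $\len_\sigma(\delta)\le L$.

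Since $h(S)$ cannot be contained in a tube, there is $y\in S$ such that $h(y)$ is a thick point of $Z_i$.
Then $y$ is thick in $(S,\sigma)$.
Take the pair of pants $Q$ and the three loops at $y$ given by the definition of $R$.
The images of these loops lie in $\phi_i(W_k)$, and pull back to loops of length at most $2R$ in $W_k\subset E$ with a common basepoint.
Hence $\pi_1(Q)$ is conjugate into $\pi_1(\Sigma)$, and $Q$ is isotopic into $\Sigma$.
As $\Sigma$ is not a pair of pants, some boundary curve $\delta$ of $Q$ is non-peripheral in $\Sigma$.
This proves the claim.

By the claim and \eqref{collar}, a curve $c$ avoids $\beta_k$ in $M_i$ for large $i$ provided that
\begin{equation}
\label{far}
\iota(c,\delta)>C(L)\,\len_N(c)\qquad\text{for every }\delta\in D_k .
\end{equation}
By (E1), any sequence $\delta_k\in D_k$ tends to $\lambda$, so that $\iota(c_0,\delta_k)\to\infty$.
Thus $c_0$ satisfies \eqref{far} for large $k$.
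By (E2), we have $\len_N(c_j)/\len_S(c_j)\to0$, whereas $\iota(c_j,\delta)$ is comparable to $\len_S(c_j)$ for each fixed $\delta\in D_k$.
Thus $c_j$ satisfies \eqref{far} for $j\gg k$.

\emph{Heights.}
Let $F:S_0\to N$ be the inclusion of the top of the compact core, so that $F(\Sigma)=\Sigma\times\{0\}\subset E$.
Fix a homotopy, relative to $\partial S_0$, from $F$ to a map $F_0$ sending $c_0$ to $c_0^*$.
Its image $X$ is compact and independent of $k$.
Since $p|E$ is proper, $p(X)$ is disjoint from $p(W_k)$ for large $k$.

Choose $T$ with $W_k\subset\Sigma\times(0,T)$.
For $j\gg k$, the geodesic $c_j^*$ lies in $\Sigma\times(T,\infty)$.
Keeping $F$ fixed outside the interior of $\Sigma$, push it through $E$ to a map $F_1$ which sends $\Sigma$ into $(\partial\Sigma\times[0,T])\cup(\Sigma\times[T,\infty))$ and $c_j$ to $c_j^*$.
Since $e$ is upper, this homotopy has degree $+1$ over $W_k$.

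Now $p|E$ is injective and $p(X)$ misses $p(W_k)$.
Therefore, for $i\gg j$, the maps $\phi_iF_0$ and $\phi_iF_1$ miss $\phi_i(W_k)$, and the homotopy from $\phi_iF_0$ through $\phi_iF$ to $\phi_iF_1$ has degree $+1$ over $V_i$.
This homotopy keeps $\partial S_0$ fixed in the cuspidal components of the thin part of $M_i$, which miss $V_i$.
We extend it to an admissible homotopy by adding fixed annuli running out of the cusps.
Finally, a small perturbation makes its two ends send $c_0$ and $c_j$ respectively to their geodesic representatives in $M_i$.
Thus $w(c_j)-w(c_0)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{side theorem}}
Reversing the orientation of $S$ exchanges upper and lower, so it suffices to consider an upper end $e$, with $\lambda$ and $\beta_k$ as above.
Since $\nu^+$ and $\nu^-$ have only finitely many closed leaves, we can take $c_0$ to be one of the $\beta_k$ which is a leaf of neither.
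Let $K$ be the constant of Proposition \ref{comparison}.
Fix $k$ so large that Lemma \ref{jump} holds, and that Lemma \ref{counting}(2) holds for each of $\nu^\pm$ which does not contain $\lambda$.

For each sign, we define a curve $c^\pm$ as follows.
If $\lambda\not\subset\nu^\pm$, we set $c^\pm=c_0$.
If $\lambda\subset\nu^\pm$, we let $c^\pm$ be the curve $c_j$ of Lemma \ref{counting}(1) for some $j\gg k$.
In either case, for large $i$, the curve $c^\pm$ avoids $\beta_k$ in $M_i$ and
\[
0<K\iota(P_i^\pm,c^\pm)<\iota(P_i^\pm,\beta_k).
\]
Proposition \ref{comparison} gives $w(c^+)-w(c^-)=1$.
On the other hand, Lemma \ref{jump} gives
\[
w(c^\pm)-w(c_0)=
\begin{cases}
1&\text{if }\lambda\subset\nu^\pm,\\
0&\text{if }\lambda\not\subset\nu^\pm.
\end{cases}
\]
These are compatible only if $\lambda\subset\nu^+$ and $\lambda\not\subset\nu^-$.
\qed

\section{Proofs of Theorems \ref{Thurston limits} and \ref{main}}
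\label{proofs}
\subsection{Proof of Theorem \ref{Thurston limits}}
By symmetry we need only consider $\mu^+$.
Let $\lambda$ be a component of its support other than a closed curve, with minimal supporting surface $\Sigma$.
By (L2), there are $\mu_i\to\mu^+$ with $\len_{n_i}(\mu_i)\to0$.
Since $\len_{M_i}(\mu_i)\le C_0\len_{n_i}(\mu_i)$, it follows from (E2) that $\lambda$ is the ending lamination of some end $e$ of $N_0$.

Pass to a subsequence so that $P_i^\pm$ converge to $\nu^\pm$.
By \eqref{collar}, we have $\iota(P_i^+,\mu_i)\to0$.
If a segment of a leaf of $\nu^+$ crossed $\lambda$, the nearby segments of $P_i^+$ would have $\mu_i$-measure bounded away from $0$.
Hence no leaf of $\nu^+$ crosses $\lambda$.
A fixed curve in $\Sigma$ is crossed by or contained in each $P_i^+$, so $\nu^+$ meets the interior of $\Sigma$.
By (L1), we conclude that $\lambda\subset\nu^+$.
Theorem \ref{side theorem} now shows that $e$ is upper.
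\qed

\subsection{Proof of Theorem \ref{main}}
Suppose that a subsequence converges.
By Theorem \ref{Thurston limits}, the minimal supporting surface of the given component of $\mu^+$ faces an upper end of the limit, and that of the given component of $\mu^-$ faces a lower end.
Their common boundary curve is then both an upper and a lower parabolic curve, which is impossible (\S\ref{ends}).
\qed

\section{Proofs of Theorems \ref{Hausdorff limits} and \ref{Hausdorff divergence}}
\label{supplement}
\subsection{Unrealisability}
A minimal component of $\nu^\pm$ may carry no weight in the projective limits of $P_i^\pm$, so the continuity of length does not show directly that it is unrealisable.
We use instead two theorems of Thurston \cite{Th2} about a pleated surface $h:(S,\sigma)\to M$ in the quotient of a group in $AH(S)$; see also \cite[Theorems 3.2 and 3.5]{Mi1}.
The constants in them do not depend on $h$ or $M$.
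\begin{itemize}
\item \emph{Uniform injectivity.}
For each $\eta>0$ there is $\eta'\in(0,\eta/2)$ with the following property.
Let $y,y'$ be points of a lamination realised by $h$, through which there is no essential loop shorter than $\eta$.
If the images of the tangent lines at $y$ and $y'$ are within distance $\eta'$ in the projective tangent bundle of $M$, then $d_\sigma(y,y')\le\eta/2$.
\item \emph{Efficiency.}
If $h$ realises a maximal lamination $\kappa$ with finitely many leaves, whose closed leaves have length at least $1$, then
$\len_\sigma(\alpha)\le\len_M(\alpha)+C_2\,a(\kappa,\alpha)$ for every curve $\alpha$.
Here the alternation number $a(\kappa,\alpha)$ counts the places along $\alpha$ where the side on which successive leaves are asymptotic changes, with a contribution of at most $2$ from each crossing of a closed leaf.
\end{itemize}

\begin{lemma}
\label{unrealisable}
In the setting of Theorem \ref{Hausdorff limits}, every minimal component $\lambda$ of $\nu^+$ or $\nu^-$ other than a closed curve is an ending lamination of $\rho$.
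\end{lemma}

\begin{proof}
Say $\lambda\subset\nu^+$, and suppose that a pleated surface $g:S\to N$ realises $\lambda$.
We give $S$ the metric induced by $g$, and take $x_0$, $s_j$ and $c_j$ as in the proof of Lemma \ref{counting}(1).
The tangent map of $g$ along the leaves of $\lambda$ is continuous, so $g(s_j)$ is a long geodesic segment whose initial and terminal vectors are close.
Hence $\len_N(c_j)\to\infty$, and $c_j^*$ follows $g(s_j)$ more and more closely.

We first find a curve $\beta$ in $\Sigma$ whose length is uniformly bounded on all pleated surfaces $h:(S,\sigma)\to M_i$ realising $c_j$, for large $j$ and $i\gg j$.
Since $\rho_i$ converges, there is $\eta\in(0,1)$ such that for large $i$ the non-trivial elements of $\rho_i(\pi_1(S))$ move every point within distance $1$ of $\tilde g(\tilde x_0)$ by more than $\eta$.
Set $\beta=c_{j_0}$, with $j_0$ large.
Lift $s_{j_0}$ to a segment $\tilde s$ starting near $\tilde x_0$, and let $v,v'$ be the initial and terminal vectors of $\tilde g(\tilde s)$.
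For $j_0$ large enough, the element $b$ representing $\beta$ which closes up $\tilde s$ satisfies $d(\rho(b)v,v')<\eta'$.

By the minimality of $\lambda$, the $s_j$ contain subsegments converging to $s_{j_0}$.
Hence, for large $j$ and $i\gg j$, some lift of $c_j^*\subset M_i$ has tangent vectors $z,z'$ so close to $v,v'$ that $d(\rho_i(b)z,z')<\eta'$.
Let $y,y'$ be the corresponding points on a lift of $c_j$ to the universal cover of $(S,\sigma)$.
Uniform injectivity gives $b'\in\pi_1(S)$ with $d(b'y,y')\le\eta/2$.
Both $\rho_i(b)\tilde h(y)$ and $\rho_i(b')\tilde h(y)$ are then within $\eta/2$ of $\tilde h(y')$, and so $b'=b$.
Therefore $\len_\sigma(\beta)\le\len(s_{j_0})+1$, as we wanted.

Now let $\alpha$ be a component of $P_i^+$, so that $\len_{M_i}(\alpha)\le C_0L$.
If $\iota(\alpha,c_j)=0$, let $h$ realise $\alpha\cup c_j$.
Otherwise, spin $\alpha$ around $c_j$, extend the result to a maximal lamination $\kappa$ with finitely many leaves whose only closed leaf is $c_j$, and let $h$ realise $\kappa$.
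Two lifts of $c_j$ crossed successively by a lift of $\alpha$ are joined diagonally by a spun leaf, and every leaf separating them shares an endpoint with that leaf.
The separating leaves thus form two fans, and $a(\kappa,\alpha)$ is at most a universal multiple of $\iota(\alpha,c_j)$.
By efficiency, in both cases $\len_\sigma(\alpha)$ is at most a constant multiple of $\iota(\alpha,c_j)+1$.
Applying \eqref{collar} to $\beta$ and summing over $\alpha$, we get
\[
\iota(P_i^+,\beta)\le C_3\bigl(\iota(P_i^+,c_j)+1\bigr)
\]
for large $j$ and $i\gg j$, with $C_3$ independent of $i$ and $j$.
This contradicts Lemma \ref{counting}(1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{Hausdorff limits} and \ref{Hausdorff divergence}]
Theorem \ref{Hausdorff limits} is the combination of Theorem \ref{side theorem} and Lemma \ref{unrealisable}.
Theorem \ref{Hausdorff divergence} follows from it just as Theorem \ref{main} followed from Theorem \ref{Thurston limits}.
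\end{proof}

\subsection{Parabolic curves}
\label{parabolic}
Theorem 2 of \cite{Oh2} also asserts that $\nu^+$ contains all the upper parabolic curves.
This can fail, as the following variant of examples of Brock \cite[Theorem 7.1]{Br2} and Brock--Bromberg--Canary--Lecuire \cite[Example 1.4]{BBCL} shows.

Let $\psi$ be pseudo-Anosov on a proper subsurface $\Sigma$ and the identity elsewhere, and let $\gamma$ be a boundary curve of $\Sigma$.
Take $n_0$ with a unique shortest pants decomposition $P$, which crosses $\gamma$.
Let $\psi_i$ be the composition of $\psi^i$ with a power of the Dehn twist around $\gamma$, chosen so that the twisting of $\psi_i(P)$ around $\gamma$ stays bounded.
The groups $qf(m_0,\psi_i(n_0))$ lie in a Bers slice, so a subsequence converges \cite{Be}.
Any Hausdorff limit $\nu^+$ of the $\psi_i(P)$ contains the attracting lamination of $\psi$, and hence $\gamma$ is an upper parabolic curve by Theorem \ref{Hausdorff limits}.
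However, $\nu^+$ crosses $\gamma$ transversely.
For a complete description of the parabolic curves of a limit and of the sides on which they lie, we refer to \cite[Theorem 1.2]{BBCL}.

\begin{thebibliography}{99}
\bibitem{Be} L. Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups I}, Ann. of Math. \textbf{91} (1970), 570--600.
\bibitem{Bo} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. \textbf{124} (1986), 71--158.
\bibitem{Br1} J. Brock, \emph{Continuity of Thurston's length function}, Geom. Funct. Anal. \textbf{10} (2000), 741--797.
\bibitem{Br2} J. Brock, \emph{Boundaries of Teichm\"uller spaces and end-invariants for hyperbolic 3-manifolds}, Duke Math. J. \textbf{106} (2001), 527--552.
\bibitem{BB} J. Brock and K. Bromberg, \emph{On the density of geometrically finite Kleinian groups}, Acta Math. \textbf{192} (2004), 33--93.
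\bibitem{BBCL} J. Brock, K. Bromberg, R. Canary and C. Lecuire, \emph{Convergence and divergence of Kleinian surface groups}, J. Topol. \textbf{8} (2015), 811--841.
\bibitem{BBCM} J. Brock, K. Bromberg, R. Canary and Y. Minsky, \emph{Convergence properties of end invariants}, Geom. Topol. \textbf{17} (2013), 2877--2922.
\bibitem{BCM} J. Brock, R. Canary and Y. Minsky, \emph{The classification of Kleinian surface groups, II: The ending lamination conjecture}, Ann. of Math. \textbf{176} (2012), 1--149.
\bibitem{BM} R. Brooks and J. P. Matelski, \emph{Collars in Kleinian groups}, Duke Math. J. \textbf{49} (1982), 163--182.
\bibitem{Ca} R. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology \textbf{35} (1996), 751--778.
\bibitem{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, in Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. \textbf{111} (1987), 3--92.
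\bibitem{EM} D. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, in Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. \textbf{111} (1987), 113--253.
\bibitem{Mi1} Y. Minsky, \emph{Kleinian groups and the complex of curves}, Geom. Topol. \textbf{4} (2000), 117--148.
\bibitem{Mi2} Y. Minsky, \emph{The classification of Kleinian surface groups, I: Models and bounds}, Ann. of Math. \textbf{171} (2010), 1--107.
\bibitem{Oh1} K. Ohshika, \emph{Divergent sequences of Kleinian groups}, in The Epstein birthday schrift, Geom. Topol. Monogr. \textbf{1} (1998), 419--450.
\bibitem{Oh2} K. Ohshika, \emph{Divergence, exotic convergence and self-bumping in quasi-Fuchsian spaces}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{29} (2020), 805--895. Statements are quoted from arXiv:1010.0070.
\bibitem{Th1} W. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.
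\bibitem{Th2} W. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.
\end{thebibliography}

\end{document}
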